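\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand\QQ{{\mathbb Q}}
\newcommand\CC{{\mathbb C}}
\newcommand\PP{{\mathbb P}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\cC{{\mathcal C}}
\newcommand\cD{{\mathcal D}}
\newcommand\cN{{\mathcal N}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lema}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\title[Irreducible curves and arithmetic Zariski tuples]{Irreducible curves and arithmetic Zariski tuples over every number field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14H50, 14F45, 14F35, 14H57, 14J27}
\keywords{Arithmetic Zariski tuples, conjugate varieties, dessins d'enfants, elliptic surfaces}

\begin{document}

\begin{abstract}
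For every number field $K$ and every sufficiently large even $d$ we construct an irreducible plane curve of degree $d$ over $K$ whose conjugates have homotopy equivalent complements with fundamental group $\ZZ/d\ZZ$. Two of these complements are homeomorphic only when the two embeddings of $K$ are equal or complex conjugate. This extends a theorem of Artal, Cogolludo and Mart\'in-Morales from reducible curves over cyclotomic fields to irreducible curves over all number fields. The curves come from triangulations of the sphere, and the triangulation is recovered from a lattice attached to the complement.
\end{abstract}
\maketitle

\section*{Introduction}

A plane curve $\cC$ with an equation over a number field $K$ gives a complex curve $\cC^\sigma\subset\PP^2$ for each embedding $\sigma:K\to\CC$. These \emph{conjugate} curves have the same degree and the same types of singularities. As is known since Serre~\cite{Serre} and Abelson~\cite{Abelson}, conjugate varieties need not be homeomorphic, and conjugate curves with different topology are said to form an \emph{arithmetic Zariski tuple}. The curves $\cC^\sigma$ and $\cC^{\bar\sigma}$ are always exchanged by complex conjugation, so such a tuple has at most one member for each archimedean place of~$K$.

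Artal, Cogolludo and Mart\'in-Morales~\cite{ACM} showed that arbitrarily large tuples exist even if the fundamental group of the complement is abelian. Their curves, whose embeddings had been distinguished by Shirane~\cite{Shirane}, consist of a smooth curve and three tangent lines. The group is $\ZZ^3$, and the complement determines a root of unity up to inversion. Thus the curves are reducible and the fields are cyclotomic.

Less is known about irreducible curves with abelian group. Shimada~\cite{Shimada} distinguished conjugate sextics by the intersection form of a double cover. From these, Degtyarev~\cite{DegACC} obtained pairs of irreducible sextics with cyclic group and homotopy equivalent, non-homeomorphic complements. In high degree, Degtyarev~\cite{DegK} used dessins d'enfants to find exponentially many deformation families with the same singularities and cyclic group. He proposed to separate them topologically by the definite lattices of extremal elliptic surfaces, but in his series these lattices turned out to be isomorphic~\cite{DegT}. L\"onne and Penegini~\cite{LP} obtained arbitrarily large arithmetic multiplets of irreducible curves, and a faithful Galois action on equisingular strata. They use branch curves of generic projections, whose groups are not abelian.

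In this paper we remove both restrictions from the theorem of~\cite{ACM}. We prove (Theorem~\ref{thm:main}) that \emph{over every number field $K$, and in every sufficiently large even degree, there is an irreducible curve $\cC$ such that the complements $\PP^2\setminus\cC^\sigma$ have finite cyclic fundamental group, are all homotopy equivalent, and are pairwise non-homeomorphic except for complex conjugate embeddings}. The tuple is therefore as large as $K$ allows. In particular, every element of $\operatorname{Gal}(\overline\QQ/\QQ)$ other than the identity and complex conjugation changes the topology of some irreducible curve with cyclic group. Our degrees come from Belyi's algorithm, and for cyclotomic fields they are much larger than those in~\cite{ACM}.

The proof follows Degtyarev's proposal, with a finer invariant and other curves. We glue Shimada's lattice, in the manner of Nikulin~\cite{Nikulin}, to one vector for each double point of the curve. The vectors of square one in the resulting lattice are triangles of a triangulation, and the added vectors are its vertices. Greene~\cite{Greene} used an analogous gluing for the flow lattice of a graph. As in~\cite{ACM}, Waldhausen's theorem allows us to pass from embeddings to complements.

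The curves are constructed in \S\ref{sec:construction}. In \S\ref{sec:tuples} we define the lattice and show that the complement determines the triangulation. The fundamental groups are computed in \S\ref{sec:pi1}, where the main theorem is proved. In \S\ref{sec:further} we treat curves with any number of components and exponentially large tuples of irreducible curves.

\section{Construction of a family of irreducible curves}\label{sec:construction}

In this section we attach plane curves to certain triangulations of the sphere, and we find such triangulations over any number field.

\subsection{Triangulations and elliptic surfaces}\label{sec:surface}
\mbox{}

A \emph{Belyi function} is a non-constant rational function $J$ on $\PP^1$ with no critical values outside $\{0,1,\infty\}$. We call it \emph{of modular type} if all zeros of $J$ have order $3$ and all zeros of $J-1$ have order~$2$. Then $J^{-1}[1,\infty]$ is the $1$-skeleton of a triangulation $\Delta(J)$ of the sphere, possibly with loops and multiple edges. Its vertices are the poles of $J$, and the valence $n_v$ of a vertex $v$ is the order of the pole. If there are $V$ vertices and $F$ triangles, then $F=2V-4$ and $\deg J=3F$. By the Riemann existence theorem every triangulation arises in this way. Moreover, every orientation preserving isomorphism $\Delta(J)\to\Delta(J')$ is induced by a M\"obius transformation $\mu$ with $J=J'\circ\mu$; see~\cite{Schneps}.

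Let $v_0$ be a vertex of $\Delta=\Delta(J)$. We say that $(J,v_0)$, or $(\Delta,v_0)$, is \emph{admissible} if:
\begin{enumerate}[label=\rm(A\arabic*)]
\item\label{A1} $\Delta$ is a simplicial complex, $F$ is a multiple of $4$, and at least six vertices have odd valence;
\item\label{A2} $n_{v_0}=2m$ with $m$ odd;
\item\label{A3} some edge has both ends of valence $5$, and its two opposite vertices have valence~$8$.
\end{enumerate}
Note that then $n_v\geq3$ for all $v$, and $k:=F/2$ is even.

Let $(J,v_0)$ be admissible and defined over a subfield $K\subset\CC$. Choose a coordinate $x$ over $K$ such that $v_0=0$ and $J(1),J(\infty)\notin\{0,1,\infty\}$. Then $J/(J-1)=cp_0^3/q_0^2$, with $c\in K$ and coprime monic $p_0,q_0\in K[x]$ of degrees $2k$ and~$3k$. With $p=cp_0$ and $q=cq_0$ we get
\[
J=\frac{p^3}{p^3-q^2},\qquad \deg(p^3-q^2)=6k.
\]
Put $f(x,y):=y^3-3p(x)y+2q(x)$, and let $X\to\PP^1$ be the projective Weierstrass surface $z^2=f(x,y)$. Its $j$-invariant is $1728J$; see~\cite{SS} for the standard facts that follow. Since $k$ is even, the fiber at infinity is smooth. The singular fibers are nodal cubics, one over each vertex~$v$. The node is a singular point $P_v\in X$ of type $A_{n_v-1}$, and $X$ has no other singularities. The Euler characteristic of $X$ is $V$ and $b_1=b_3=0$, so
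\begin{equation}\label{eq:betti}
b_2(X)=V-2.
\end{equation}
At $v_0$, Hensel's lemma gives $\rho_0,\rho,u\in K[[x]]$ with
\begin{equation}\label{eq:hensel}
f=(y-\rho_0)\bigl((y-\rho)^2-x^{2m}u\bigr),\qquad u(0)\neq0,\quad\rho_0(0)\neq\rho(0).
\end{equation}

Consider two triangles with a common edge. Over the interior of their union the first homology groups of the fibers are canonically identified. The period map takes the two triangles to adjacent triangles of the Farey tessellation, and we may assume that these have vertices $0,\infty,\pm1$. The vanishing cycle at a cusp is the primitive vector with that slope. Therefore:
\begin{enumerate}[label=\rm(V)]
\item\label{V} the vanishing cycles $a,b$ at the ends of an edge form a basis of the first homology of the fiber, and those at the two opposite vertices are $\pm(a+b)$ and $\pm(a-b)$, in some order.
\end{enumerate}

\subsection{The plane curves associated with an admissible triangulation}
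\mbox{}

The projective closure of $f=0$ is not suitable for our purposes, because the line at infinity splits in its double plane. We use another birational model, which depends on two auxiliary polynomials.

\begin{lema}\label{lem:h}
For every integer $\delta>3k$ there are $h,\phi\in K[x]$ such that:
\begin{enumerate}[label=\rm(\arabic*)]
\item $h$ is squarefree, has degree $\delta$, and is prime to $(x-1)(p^3-q^2)$;
\item $\deg\phi<m+2\delta$, and $\phi_1:=\phi/(x-1)^2$ satisfies $\phi_1\equiv\rho\bmod x^m$ and $f(x,\phi_1)\equiv0\bmod h^2$.
\end{enumerate}
\end{lema}

\begin{proof}
Write $\delta=3e-j$ with $j\in\{0,1,2\}$, so that $e>k$. Choose $\psi\in K[x]$ of degree $e$ with $\psi\equiv\rho_0\bmod x^3$, and put $h=x^{-j}f(x,\psi+cx^j)$ for general $c\in\QQ$. By~\eqref{eq:hensel} this is a polynomial with $h(0)\neq0$, and its degree is $\delta$. Its roots correspond to the points of the reduced curve $f=0$, $x\neq0$, where the function $(y-\psi)/x^j$ takes the general value $c$. Hence they are simple and avoid any given finite set. This proves~(1).

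As $h$ is prime to the discriminant of $f$, the root $\psi+cx^j$ of $f$ modulo $h$ lifts to a root modulo $h^2$. Now (2) follows from the Chinese remainder theorem.
\end{proof}

Introduce a new coordinate $w$ and a function $G$ by
\begin{equation}\label{eq:G}
y=\frac{\phi(x)+x^mh(x)^2\,w}{(x-1)^2},\qquad
G(x,w):=\frac{(x-1)^6}{x^{2m}h(x)^2}\,f(x,y).
\end{equation}
For any $h,\phi$ with the properties in Lemma~\ref{lem:h}, the projective closure $\cC$ of $G=0$ will be called a \emph{curve associated with} $(J,v_0)$. Let
\[
Z:=\{0,1,\infty\}\cup h^{-1}(0)\subset\PP^1.
\]
The only vertex in $Z$ is $v_0$. Denote by $L_c$ the line $x=c$, by $L_\infty$ the line at infinity, and by $O$ the common point of all these lines.

\begin{prop}\label{prop:curve}
The function $G$ is a polynomial, and the following hold.
\begin{enumerate}[label=\rm(\arabic*)]
\item $\cC$ is irreducible, has positive genus, and has even degree $d=4\delta+m+3$.
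\item\label{curve:sing} The singular points of $\cC$ are a point of type $A_{n_v-1}$ on $L_v$ for each vertex $v\neq v_0$, two triple points $Q_1\in L_1$ and $Q_\infty\in L_\infty$, and the point $O$, of multiplicity $d-3$. The topological types of the last three depend only on $k,m,\delta$.
\item\label{curve:lines} Let $S\to\PP^2$ be the double cover ramified along $\cC$. For each $c\in Z$, the preimage of $L_c\setminus\{O,Q_1,Q_\infty\}$ is a smooth connected curve in the smooth part of $S$.
\end{enumerate}
\end{prop}

\begin{proof}
With $Y=\phi+x^mh^2w$ we have
\[
x^{2m}h^2\,G=Y^3-3(x-1)^4p\,Y+2(x-1)^6q.
\]
By~\eqref{eq:hensel} the right-hand side is divisible by $x^{2m}$, and $G(0,w)$ is quadratic with distinct roots. Taylor expansion at the simple root $\phi_1$ of $f$ modulo $h^2$ shows that the right-hand side is divisible by $h^2$, and that $G(c,w)$ has degree one if $h(c)=0$. Also, $G(1,w)$ is the cube of a linear polynomial, whose root is a triple point~$Q_1$.

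Since $\deg\phi<m+2\delta$ and $\delta>3k$, the term $Y^3$ dominates. Thus $G$ has degree $d$, its leading form is a multiple of $x^{d-3}w^3$, and its degrees in $w$ and $x$ are $3$ and $d-3$. Hence $\cC$ meets $L_\infty$ at $O$, which has multiplicity $d-3$, and at a triple point $Q_\infty$. These four descriptions of the restriction of $G$ to a line prove~\ref{curve:lines}. Outside the lines $L_c$, $c\in Z$, the substitution~\eqref{eq:G} is an isomorphism. So the list of singular points is complete.

The branches of $\cC$ are $w=\bigl((x-1)^2y_i(x)-\phi\bigr)/(x^mh^2)$, where the $y_i$ are the roots of~$f$. At $Q_1$ and at $Q_\infty$ there are three smooth branches, with pairwise contact $2$ and $m+2\delta-k-1$ respectively. After blowing up $O$, the exceptional curve is met over $x=0$ by one smooth branch, with contact $m$. Over each root of $h$ it is met by two smooth branches, which have contact $2$ with it and with each other. This proves~\ref{curve:sing}.

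The monodromy of the three roots of $f$ around $v$ is trivial if $n_v$ is even. If $n_v$ is odd, it transposes the two colliding roots, and this pair of roots determines the vanishing cycle modulo $2$. By~\ref{A3} and~\ref{V}, two different transpositions occur. Hence $f$ is irreducible. So is $G$, since it vanishes on no line $L_c$. By the Riemann--Hurwitz formula the number of odd vertices is $2g+4$, so the genus $g$ is positive by~\ref{A1}.
\end{proof}

\subsection{Admissible triangulations over a number field}
\mbox{}

Let $\Delta$ be a triangulation without loops. We define a new triangulation $\Delta^*$. Keep the old vertices, and add a vertex $[t,e]$ inside each triangle $t$ for each side $e$ of $t$. Join $[t,e]$ to the two ends of $e$ and to the other two new vertices in $t$. Then erase each old edge $e$ and join the two vertices $[t,e]$, $[t',e]$ across it.

The triangulation $\Delta^*$ has no loops or multiple edges, so it is simplicial. It has seven times as many triangles as $\Delta$. The new vertices have valence $5$, and the old valences are doubled. Consequently:
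\begin{enumerate}[label=\rm(S)]
\item\label{S} if the number of triangles of $\Delta$ is a multiple of $4$, the vertex $v_0$ has odd valence in $\Delta$, and two adjacent vertices of $\Delta$ have valence $4$, then $(\Delta^*,v_0)$ is admissible.
\end{enumerate}

\begin{lema}\label{lem:seven}
There is a Belyi function $\beta_7\in\QQ(x)$, with a double pole at $\infty$, such that $\Delta(\beta_7\circ J)\cong\Delta(J)^*$ whenever $\Delta(J)$ has no loops. The old vertices correspond to the poles of $J$.
\end{lema}

\begin{proof}
The rule is invariant under the rotations of each triangle and symmetric about the midpoint of each edge. So the dual graph of $\Delta(J)^*$ is the pullback by $J$ of a fixed dessin of degree $7$. The Belyi function $\beta_7$ of this dessin has ramification $(3,3,1)$, $(2,2,2,1)$, $(5,2)$ over $0,1,\infty$. We normalize it so that its simple zero, its simple preimage of $1$ and its double pole are $0,1,\infty$. These points are the images under $J$ of the centers of the old triangles, the midpoints of the old edges and the old vertices. So $\beta_7\circ J$ has the required triangulation.

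To see that $\beta_7$ is defined over $\QQ$, it is enough to show that the ramification determines the dessin. Omit the bivalent vertices. What remains is a connected graph with two trivalent vertices, one leaf, three edges and one free half-edge. Its only cycle is not a loop, because a loop would give a simple pole. Hence the cycle is a bigon, with the leaf attached at one vertex and the half-edge at the other. If these lay on opposite sides of the bigon, the poles would have orders $4$ and $3$. So they lie on the same side, and the dessin is unique.
\end{proof}

The next lemma is Belyi's construction~\cite{Belyi}, with control of two parities.

\begin{lema}\label{lem:belyi}
Let $B\subset\overline\QQ$ be finite and $\varepsilon\in\{1,3\}$. There is a Belyi function $g\in\QQ(x)$ of even degree, with $g(B)\subset\{0,1,\infty\}$, which has a pole at $\infty$ of order congruent to $\varepsilon$ modulo $4$.
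\end{lema}

\begin{proof}
First we find $R\in\QQ[x]$ of odd degree such that $R(B)$ and the finite critical values of $R$ are rational. We may assume that $B$ is Galois invariant, and we use induction on the number $n$ of its irrational elements. If $n=0$, take $R=x$. Otherwise let $R_0\in\QQ[x]$ be the monic polynomial with these $n$ roots. If $n$ is odd, put $R_1=R_0$. If $n$ is even, choose $x_0\in\QQ$ with $R_0'(x_0)\neq0$ and put $R_1=(x-c)R_0$, where $c\in\QQ$ is determined by $R_1'(x_0)=0$. In both cases $R_1$ has odd degree, $R_1(B)\subset\QQ$, and $R_1$ has at most $n-1$ irrational critical values. Apply the induction hypothesis to $R_1(B)$ together with the finite critical values of $R_1$, and compose.

Now let $\lambda_1,\dots,\lambda_{2r}$ be distinct rational numbers that include $R(B)$ and the finite critical values of $R$, with $(2r-1)\deg R\equiv\varepsilon\bmod4$. Choose $c\neq0$ such that all the numbers $N_i=c/\prod_{j\neq i}(\lambda_i-\lambda_j)$ are even integers. Their sum is zero, and
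\[
T:=\prod_i(x-\lambda_i)^{N_i}\qquad\text{satisfies}\qquad\frac{T'}{T}=\frac{c}{\prod_i(x-\lambda_i)}.
\]
So $T$ is a Belyi function of even degree, $T(\lambda_i)\in\{0,\infty\}$, and $T-1$ vanishes to order $2r-1$ at $\infty$. Take $g=1/(1-T\circ R)$.
\end{proof}

The polynomial $P$ in the next proof comes from Lenstra's proof that the Galois action on plane trees is faithful~\cite{Schneps}.

\begin{prop}\label{prop:field}
Let $K$ be a number field and $\varepsilon\in\{1,3\}$. There is $J\in K(x)$ such that $(J^\sigma,\infty)$ is admissible, with $m\equiv\varepsilon\bmod4$, for every embedding $\sigma:K\to\CC$. Moreover, $(\Delta(J^\sigma),\infty)\cong(\Delta(J^\tau),\infty)$ only if $\tau\in\{\sigma,\bar\sigma\}$.
\end{prop}

\begin{proof}
Write $K=\QQ(\theta)$ with $\theta\neq0,1$, and let $P\in K[x]$ satisfy $P'=x^3(x-1)^2(x-\theta)$. Let $g$ be given by Lemma~\ref{lem:belyi} for the finite critical values of all conjugates of $P$, and let $e$ be the order of its pole at $\infty$. The function
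\[
\beta_{18}=\frac{(x^6+14x^3+1)^3}{108\,x^3(x^3-1)^4}
=1+\frac{(x^3+1)^2(x^6-34x^3+1)^2}{108\,x^3(x^3-1)^4}
\]
is of modular type. Its triangulation is the triangular bipyramid: $0$ and $\infty$ have valence $3$, and the cube roots of unity have valence $4$ and are pairwise adjacent. Put
\[
\Phi:=\beta_7\circ\beta_{18}\circ g\in\QQ(x),\qquad J:=\Phi\circ P.
\]
Each $g\circ P^\sigma$ is a Belyi function of even degree. Hence $\Delta(\beta_{18}\circ g\circ P^\sigma)$ is a ramified cover of the bipyramid. It has no loops, and its number of triangles is a multiple of $4$. The vertex $\infty$ has odd valence $21e\equiv\varepsilon\bmod4$. The cover is unramified over the two primitive cube roots of unity, so there are adjacent vertices of valence $4$. By~\ref{S} and Lemma~\ref{lem:seven}, $(J^\sigma,\infty)$ is admissible with $m=21e$.

Suppose that the marked triangulations for $\sigma$ and $\tau$ are isomorphic. Replacing $\tau$ by $\bar\tau$ if necessary, we may assume that the isomorphism preserves orientation. Then $\Phi\circ P_1=\Phi\circ P_2$, where $P_1=P^\sigma$ and $P_2=P^\tau\circ\mu$ for an affine map $\mu$. Near $\infty$ we can write $\Phi=\varphi^{2m}$ with $\varphi(x)=c_1x+c_0+O(1/x)$ and $c_1\neq0$. Hence $\varphi\circ P_1=\zeta\,\varphi\circ P_2$ near $\infty$ for some root of unity $\zeta$. The polynomial $c_1P_1+c_0-\zeta(c_1P_2+c_0)$ then tends to zero at infinity, so it vanishes. Therefore $P_1'$ and $P_2'$ have the same roots with the same multiplicities. This means $\mu(0)=0$, $\mu(1)=1$ and $\mu(\sigma\theta)=\tau\theta$. So $\mu$ is the identity and $\sigma=\tau$.
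\end{proof}

\section{Zariski tuples from triangulations}\label{sec:tuples}

\subsection{A lattice for surfaces with singularities of type \texorpdfstring{$A$}{A}}\label{sec:lattice}
\mbox{}

Let $Y$ be a complex surface, not necessarily compact, with finitely many singular points $P_v$, of types $A_{n_v-1}$. It is an oriented rational homology manifold, so classes $\xi,\xi'\in H_2(Y;\ZZ)$ have an intersection number $\xi\cdot\xi'\in\QQ$.

Fix $v$ and write $n=n_v$. Near $P_v$ choose coordinates in which $Y$ is given by $y_1y_2=x^n$. This is the quotient of $\CC^2$ by $(u_1,u_2)\mapsto(\omega u_1,\omega^{-1}u_2)$, $\omega=e^{2\pi i/n}$, with $y_i=u_i^n$ and $x=u_1u_2$. The image of the real plane $u_2=e^{i\vartheta}\bar u_1$, oriented by the coordinate $u_1$, will be called a \emph{thimble}. It lies over the ray $\arg x=\vartheta$ and meets each fiber over that ray in its vanishing cycle. Two distinct such planes meet only at the origin. The sign there is $-1$, because a non-zero antilinear map of $\CC$ has negative determinant. Hence
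\begin{equation}\label{eq:thimble}
\text{two distinct thimbles have local intersection number }-1/n.
\end{equation}

The link of $P_v$ is the lens space $L=L(n,n-1)$. All thimbles give the same generator of $H_2(Y,Y\setminus P_v)=H_1(L)\cong\ZZ/n\ZZ$, namely the deck transformation above. Using this generator we obtain homomorphisms
\[
\partial_v:H_2(Y;\ZZ)\to\ZZ/n_v\ZZ.
\]
By the Reidemeister--Franz theorem and the topological invariance of torsion, every self-homeomorphism of $L(n,n-1)$ acts on $H_1$ as $\pm1$; see~\cite[\S30 and Appendix]{Cohen}. So homeomorphisms between links preserve the generator up to sign.

For a subgroup $H\subset H_2(Y;\ZZ)$, consider the group of pairs $(\xi,(\mu_v))$ with $\xi\in H$, $\mu_v\in\ZZ$ and $\mu_v\equiv\partial_v\xi\bmod n_v$. Give it the form
\[
\bigl\langle(\xi,\mu),(\xi',\mu')\bigr\rangle:=\xi\cdot\xi'+\sum_v\frac{\mu_v\mu'_v}{n_v}.
\]
This form has integer values. Indeed, we can represent $\xi$ and $\xi'$ by cycles that coincide near each $P_v$ with $\mu_v$ times one thimble and $\mu'_v$ times another, and that are transversal elsewhere. By~\eqref{eq:thimble}, the sum cancels the contributions of the singular points.

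Let $\Lambda(Y,H)$ be the quotient of this group by the radical of the form. It is an integral lattice. Let $r_v\in\Lambda(Y,H)$ be the vector with $\xi=0$, $\mu_v=n_v$ and all other coordinates zero, so that $\langle(\xi,\mu),r_v\rangle=\mu_v$. Changing the sign of the generator at $P_v$ gives an isometric lattice, with $r_v$ replaced by $-r_v$.

\subsection{The lattice of the elliptic surface}
\mbox{}

Let $X$ be as in \S\ref{sec:surface}. We choose the coordinates at each $P_v$ so that $x$ is a local coordinate on the base. Let $H_X\subset H_2(X;\ZZ)$ be the orthogonal complement of the zero section and a fiber. By~\eqref{eq:betti} its rank is $V-4=F-V$.

Let $t$ be a triangle of $\Delta$. Inside $t$, draw a tripod from an interior point to the three vertices, with radial ends and avoiding $Z\setminus\{v_0\}$. Extend a thimble along each leg, away from the zero section. By~\ref{V}, the three thimbles can be oriented so that their boundaries add up to zero in the homology of the central fiber. Puncturing a torus does not change its first homology, so they bound a $2$-chain in that fiber which misses the zero section. We obtain a cycle $\Sigma_t\in H_X$. For $v\in t$ put $\epsilon_{tv}=\pm1$, according to whether the thimble of $\Sigma_t$ at $P_v$ has the orientation of \S\ref{sec:lattice} or not. Put $\epsilon_{tv}=0$ if $v\notin t$. Then
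\[
e_t:=\bigl(\Sigma_t,(\epsilon_{tv})_v\bigr)\in\Lambda(X,H_X),\qquad\langle e_t,r_v\rangle=\epsilon_{tv}.
\]
Degtyarev~\cite{DegT} gives an algorithm for the transcendental lattice of $X$ in terms of the dual graph of $\Delta$, and for one of his series he finds the orthogonal complement of a vector in a diagonal lattice. The following closed description is the one we need.

\begin{prop}\label{prop:X}
The vectors $e_t$ form an orthonormal basis of $\Lambda(X,H_X)$.
\end{prop}

\begin{proof}
We first show that
\begin{equation}\label{eq:orth}
\sum_t\epsilon_{tu}\epsilon_{tv}=
\begin{cases}n_v&\text{if }u=v,\\0&\text{if }u\neq v.\end{cases}
\end{equation}
This is clear unless $u$ and $v$ are adjacent. In that case they lie in exactly two common triangles $t,t'$. Let $a,b$ be the vanishing cycles at $u,v$, oriented as in \S\ref{sec:lattice}. The vanishing cycles at the opposite vertices are $\pm(\epsilon_{tu}a+\epsilon_{tv}b)$ and $\pm(\epsilon_{t'u}a+\epsilon_{t'v}b)$. By~\ref{V} we get $\epsilon_{tu}\epsilon_{tv}=-\epsilon_{t'u}\epsilon_{t'v}$, as required.

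By~\eqref{eq:orth}, the $F\times F$ matrix $\Pi$ with entries $\Pi_{tt'}=\sum_v\epsilon_{tv}\epsilon_{t'v}/n_v$ is the orthogonal projection of $\QQ^F$ onto the span of the $V$ independent vectors $(\epsilon_{tv})_t$.

For $t\neq t'$, the cycles $\Sigma_t$ and $\Sigma_{t'}$ meet only at singular points. So~\eqref{eq:thimble} gives $\Sigma_t\cdot\Sigma_{t'}=-\Pi_{tt'}$. To compute $\Sigma_t^2$, move the center of the tripod into the region between two legs. The new tripod can be drawn so that it meets the old one only at the three vertices and at one transversal crossing of two different legs. By~\ref{V} this crossing contributes $\kappa_t=\pm1$. Thus the intersection matrix of the $\Sigma_t$ is $\kappa-\Pi$, where $\kappa=\operatorname{diag}(\kappa_t)$.

This matrix has rank at most $F-V$, so its kernel has dimension at least $V$. If $\kappa\eta=\Pi\eta$, then $\|\Pi\eta\|=\|\eta\|$, and so $\eta$ is in the image of $\Pi$. Hence the kernel is the whole image of $\Pi$, and $\kappa$ fixes each vector $(\epsilon_{tv})_t$. Since every triangle has a vertex, $\kappa_t=1$ for all $t$.

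It follows that the $e_t$ are orthonormal. The lattice $\Lambda(X,H_X)$ is integral of rank at most $(F-V)+V=F$. It therefore equals the unimodular sublattice of rank $F$ that they generate.
\end{proof}

\subsection{A topological invariant of the complement}
\mbox{}

Let $\cC$ be a curve associated with $(J,v_0)$. Let $S$ be its double plane and $\iota$ the deck transformation. Let $S^\circ$ be obtained from $S$ by removing the points over the singularities of $\cC$ of multiplicity at least $3$. The singular points of $S^\circ$ are of type $A_{n_v-1}$, one for each $v\neq v_0$. Put
\[
H^-:=\{\xi\in H_2(S^\circ;\ZZ)\mid\xi+\iota_*\xi\text{ is torsion}\},\qquad
\Lambda(\cC):=\Lambda(S^\circ,H^-).
\]

\begin{prop}\label{prop:C}
The intersection form on $H^-$ is positive semidefinite. There is an isometric embedding $\Lambda(\cC)\subset\Lambda(X,H_X)$ which preserves $r_v$ for all $v\neq v_0$. The vectors of square $1$ in $\Lambda(\cC)$ are exactly the $\pm e_t$ with $v_0\notin t$.
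\end{prop}

\begin{proof}
Let $\Omega\subset X$ be the complement of the zero section and of the fibers over $Z$. By~\eqref{eq:G}, $\Omega$ is also the part of $S^\circ$ over the complement of the lines $L_c$, $c\in Z$. We claim that $H^-$ is the image of $H_2(\Omega;\ZZ)$.

The quotient $\Omega/\iota=(\PP^1\setminus Z)\times\CC$ has no second homology. So $\iota$ acts as $-1$ on $H_2(\Omega;\QQ)$, and the image is contained in $H^-$. Conversely, by Proposition~\ref{prop:curve}\ref{curve:lines}, $S^\circ\setminus\Omega$ is a disjoint union of smooth connected $\iota$-invariant curves in the smooth part of $S^\circ$. By the Thom isomorphism, $H_2(S^\circ,\Omega;\ZZ)$ is free abelian and $\iota$ acts trivially on it. So $H^-$ maps to zero in this group, which proves the claim.

Thus $\Lambda(\cC)=\Lambda(\Omega,H_2(\Omega;\ZZ))$. The inclusion $\Omega\subset X$ sends $H_2(\Omega;\ZZ)$ into $H_X$, and $P_{v_0}\notin\Omega$. Setting $\mu_{v_0}=0$, we obtain a map to $\Lambda(X,H_X)$ that preserves the form and has image in $r_{v_0}^\perp$. The target is positive definite by Proposition~\ref{prop:X}, and the first two assertions follow.

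The vectors of square $1$ in $\Lambda(X,H_X)$ are the $\pm e_t$. If $v_0\notin t$, the cycle $\Sigma_t$ lies in $\Omega$, so $e_t\in\Lambda(\cC)$. If $v_0\in t$, then $\langle e_t,r_{v_0}\rangle\neq0$, so $e_t\notin\Lambda(\cC)$.
\end{proof}

It remains to see that $\Lambda(\cC)$ depends only on the complement. For use in \S\ref{sec:further} we allow additional lines. We call them \emph{general} if they miss the singular points of the curve and the only new singularities are nodes.

\begin{lema}\label{lem:boundary}
Let $\cC,\cC'$ be irreducible singular plane curves of positive genus without nodes. Let $\cD,\cD'$ be obtained from them by adding $s\geq0$ general lines. Let $\cN,\cN'$ be closed regular neighborhoods of $\cD,\cD'$, with exteriors $W,W'$. Suppose that $\PP^2\setminus\cD$ and $\PP^2\setminus\cD'$ are properly homotopy equivalent. Then there is a map $\Psi:\PP^2\to\PP^2$ which restricts to a homeomorphism $(\cN,\cC)\to(\cN',\cC')$ and to a homotopy equivalence $W\to W'$ relative to the boundary.
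\end{lema}

\begin{proof}
The neighborhood $\cN$ is the union of Milnor balls at the singular points and of products $D^\circ\times\mathbb D^2$. Here $D$ runs over the components of $\cD$, and $D^\circ$ is the part of $D$ outside the balls. So $M:=\partial W$ is the union of the products $D^\circ\times\mathbb S^1$ and of the exteriors $E_P$ of the links of the singular points. All these pieces are irreducible with incompressible boundary. Hence $M$ is a Haken manifold, and so is $M':=\partial W'$.

Using collars, the proper homotopy equivalence gives a homotopy equivalence of pairs $(W,M)\to(W',M')$. By Waldhausen's theorem~\cite{Wal68}, a homotopy equivalence of closed orientable Haken $3$-manifolds is homotopic to a homeomorphism. So we may assume that our map restricts to a homeomorphism $\psi:M\to M'$. It is then a homotopy equivalence relative to the boundary, and we are free to change $\psi$ by an isotopy.

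If $P$ is a node, then $E_P$ is a thickened torus, and the fibers of the products on its two sides are not isotopic. Otherwise, cut $E_P$ along its JSJ tori. The pieces are Seifert fibered, and the fibration of a piece adjacent to a component of the link extends over that component~\cite{EN}. In particular its fiber is not the meridian, which is the fiber of $\cC^\circ\times\mathbb S^1$. So the fibrations match along none of the tori, and we have obtained the JSJ decomposition of $M$. This decomposition is unique up to isotopy~\cite{JS}, and we may assume that $\psi$ preserves it.

The piece $\cC^\circ\times\mathbb S^1$ contains a non-separating torus, whereas all the other pieces embed in $\mathbb S^3$. Hence $\psi$ takes it to $\cC'^\circ\times\mathbb S^1$. If $s>0$, the pieces of the lines make up one component of the rest of $M$, with $s\deg\cC$ boundary tori. Every other component is an $E_P$ with fewer than $\deg\cC$ boundary tori. So $\psi$ also takes pieces of lines to pieces of lines.

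Each $D^\circ$ has negative Euler characteristic. Therefore, after an isotopy, $\psi$ preserves the fibers of all the products $D^\circ\times\mathbb S^1$; see~\cite{Wal67}. Coning each fiber extends $\psi$ over the products $D^\circ\times\mathbb D^2$. It is now defined on the boundaries of the Milnor balls and preserves the links, so a second coning extends it over the balls.
\end{proof}

\subsection{Main result on complements}
\mbox{}

\begin{thm}\label{thm:torelli}
Let $\cC,\cC'$ be curves associated with admissible triangulations $(\Delta,v_0)$ and $(\Delta',v_0')$. Let $\cD,\cD'$ be obtained by adding $s\geq0$ general lines. If $\PP^2\setminus\cD$ and $\PP^2\setminus\cD'$ are homeomorphic, or just properly homotopy equivalent, then $(\Delta,v_0)\cong(\Delta',v_0')$.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:curve}, and because $n_v\geq3$, Lemma~\ref{lem:boundary} applies. The map $\Psi$ restricts to a homotopy equivalence $\PP^2\setminus\cC\to\PP^2\setminus\cC'$. Each of these spaces has a unique connected double cover. So $\Psi$ lifts to a map $S\to S'$ that commutes with the deck transformations. The lift is a homeomorphism between neighborhoods of the ramification curves, and a homotopy equivalence relative to them. The multiplicity of a plane curve singularity is a topological invariant, so we get a proper homotopy equivalence $\tilde\Psi:S^\circ\to S'^\circ$.

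The map $\tilde\Psi$ induces an isomorphism between the groups $H^-$ and multiplies intersection numbers by its degree $\pm1$. Both forms are positive semidefinite by Proposition~\ref{prop:C}, so degree $-1$ would force both to vanish. In either case the form is preserved. Moreover, $\tilde\Psi$ gives a bijection $v\mapsto v'$ between the singular points, and near each of them it is the cone over a homeomorphism of links. By \S\ref{sec:lattice}, $n_{v'}=n_v$ and $\partial_{v'}\tilde\Psi_*=\pm\partial_v$. We thus obtain an isometry $\Lambda(\cC)\to\Lambda(\cC')$ that sends each $r_v$ to $\pm r_{v'}$.

By Proposition~\ref{prop:C}, this isometry gives a bijection between the triangles of $\Delta$ not containing $v_0$ and those of $\Delta'$ not containing $v_0'$. It preserves incidence with the vertices, since $v\in t$ if and only if $\langle e_t,r_v\rangle\neq0$. Finally, the link of $v_0$ consists of the edges that lie in exactly one of these triangles. Hence $v_0\mapsto v_0'$ completes the bijection of vertices to a simplicial isomorphism.
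\end{proof}

\section{Fundamental groups of the complements}\label{sec:pi1}

\subsection{Computation of the group}
\mbox{}

The factors $h^2$ and $(x-1)^2$ in~\eqref{eq:G} each produce a central element of the group. These two elements reduce the computation to the homology of an elliptic fiber.

\begin{prop}\label{prop:pi1}
If $\cC$ is a curve of degree $d$ associated with an admissible triangulation, then $\pi_1(\PP^2\setminus\cC)=\ZZ/d\ZZ$.
\end{prop}

\begin{proof}
Let $U=\PP^2\setminus\cC$ and $\pi=\pi_1(U)$. The projection $U\to\PP^1$ from $O$ is a surjective submersion with connected fibers. So the group of a general fiber $U_x$ surjects onto $\pi$; see~\cite[Lemma~1.5]{Nori}. In the coordinate $y$, the fiber $U_x$ is the complement in $\CC$ of the three roots of $f$. Its group is free on meridians $\alpha_1,\alpha_2,\alpha_3$, chosen so that $\alpha_\infty:=\alpha_1\alpha_2\alpha_3$ is a large circle.

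Let $c$ be either $1$ or a root of $h$, and let $\mathbb D$ be a small disk around $c$. The roots of $f$ are distinct over $\mathbb D$. A trivialization of this family over $\mathbb D$ identifies the part of $U$ over $\mathbb D\setminus\{c\}$ with $(\mathbb D\setminus\{c\})\times U_x$. The group of this product is $\langle\gamma\rangle\times\pi_1(U_x)$, so the image of $\gamma$ is central in $\pi$. Consider the loop along which $x$ turns once around $c$, very close to it, while $w$ is a general constant. This loop bounds a disk in $U$.

If $h(c)=0$, then by~\eqref{eq:G} the difference between $y$ and one root of $f$ is $(x-c)^2$ times a unit along this loop. So the class of the loop is $\gamma\alpha^2$ for a meridian $\alpha$. If $c=1$, then $y$ is $(x-1)^{-2}$ times a unit, and the class is $\gamma\alpha_\infty^{-2}$. Hence $\alpha^2$ and $\alpha_\infty^2$ are central in $\pi$. Since $\cC$ is irreducible, all meridians are conjugate, and every $\alpha_i^2$ is central.

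Let $\bar\pi$ be the quotient of $\pi$ by its center. We have shown that $\bar\pi$ is a quotient of
\[
\langle\alpha_1,\alpha_2,\alpha_3\mid\alpha_1^2=\alpha_2^2=\alpha_3^2=\alpha_\infty^2=1\rangle
=H_1(X_x;\ZZ)\rtimes\ZZ/2\ZZ,
\]
the orbifold group of the elliptic fiber $X_x$ divided by $\pm1$. At the point $A_{n_v-1}$ of $\cC$, the meridians $\alpha,\alpha'$ of the two colliding roots satisfy $\alpha\alpha'\alpha\cdots=\alpha'\alpha\alpha'\cdots$, with $n_v$ factors on each side. In $\bar\pi$ this says that $(\alpha\alpha')^{n_v}=1$. The element $\alpha\alpha'\in H_1(X_x;\ZZ)$ is the vanishing cycle at $v$.

Apply this to the four vertices in~\ref{A3}, none of which is $v_0$. By~\ref{V}, there is a basis $a,b$ of $H_1(X_x;\ZZ)$ such that
\[
5a,\qquad5b,\qquad8(a+b),\qquad8(a-b)
\]
are trivial in $\bar\pi$. These elements generate $H_1(X_x;\ZZ)$. So $\bar\pi$ has order at most $2$, and a group that is cyclic modulo its center is abelian. Thus $\pi=H_1(U;\ZZ)=\ZZ/d\ZZ$.
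\end{proof}

The next consequence is obtained as in~\cite{DegACC}.

\begin{cor}\label{cor:homotopy}
Two curves associated with admissible triangulations have homotopy equivalent complements if they have the same degree and the same singularities.
\end{cor}

\begin{proof}
The complements are smooth affine surfaces, so they have the homotopy type of finite $2$-complexes. They have the same Euler characteristic and the same finite cyclic fundamental group. By a theorem of Dyer and Sieradski~\cite{DS}, these data determine the homotopy type of a finite $2$-complex.
\end{proof}

\subsection{Main results on conjugate curves}
\mbox{}

\begin{thm}\label{thm:main}
Let $K$ be a number field. For every sufficiently large even $d$ there is a plane curve $\cC$ of degree $d$, defined over $K$, such that for all embeddings $\sigma,\tau:K\to\CC$:
\begin{enumerate}[label=\rm(\arabic*)]
\item $\cC^\sigma$ is irreducible and $\pi_1(\PP^2\setminus\cC^\sigma)=\ZZ/d\ZZ$;
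\item $\PP^2\setminus\cC^\sigma$ and $\PP^2\setminus\cC^\tau$ are homotopy equivalent;
\item $\PP^2\setminus\cC^\sigma$ and $\PP^2\setminus\cC^\tau$ are homeomorphic if and only if $\tau\in\{\sigma,\bar\sigma\}$. In all other cases they are not even properly homotopy equivalent.
\end{enumerate}
\end{thm}

\begin{proof}
Fix one function given by Proposition~\ref{prop:field} for each $\varepsilon\in\{1,3\}$. Let $J$ be the one with $m\equiv d-3\bmod4$, and normalize the coordinate over $K$ as in \S\ref{sec:surface}. For large $d$, the integer $\delta=(d-m-3)/4$ exceeds $3k$. Then Lemma~\ref{lem:h} and~\eqref{eq:G} give a curve $\cC$ of degree $d$ over $K$. The conditions on $p,q,h,\phi$ are preserved by field embeddings, so $\cC^\sigma$ is a curve associated with $(J^\sigma,v_0)$.

Now (1) follows from Propositions~\ref{prop:curve} and~\ref{prop:pi1}, and (2) from Corollary~\ref{cor:homotopy}. If the complements are properly homotopy equivalent, then $\tau\in\{\sigma,\bar\sigma\}$ by Theorem~\ref{thm:torelli} and Proposition~\ref{prop:field}. Conversely, complex conjugation is a homeomorphism of $\PP^2$ taking $\cC^\sigma$ to $\cC^{\bar\sigma}$.
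\end{proof}

\begin{cor}
Let $\sigma\in\operatorname{Gal}(\overline\QQ/\QQ)$ be neither the identity nor complex conjugation. Then there is an irreducible curve $\cC$ over $\overline\QQ$ such that $\PP^2\setminus\cC$ and $\PP^2\setminus\cC^\sigma$ have finite cyclic fundamental group and are homotopy equivalent, but are not homeomorphic.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:main} to a number field containing elements $a,b$ with $\sigma(a)\neq a$ and $\sigma(b)\neq\bar b$.
\end{proof}

\section{Further families of Zariski tuples and an open question}\label{sec:further}

Any number of components can be prescribed. For $s=3$, the next result gives curves with four components and group $\ZZ^3$, as in~\cite{ACM}, over an arbitrary number field.

\begin{thm}
Let $K$ be a number field and $s\geq1$. There is a plane curve $\cD$ over $K$ with $s+1$ irreducible components such that $\pi_1(\PP^2\setminus\cD^\sigma)=\ZZ^s$ for all $\sigma$, and such that $\PP^2\setminus\cD^\sigma$ and $\PP^2\setminus\cD^\tau$ are homeomorphic if and only if $\tau\in\{\sigma,\bar\sigma\}$.
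\end{thm}

\begin{proof}
Add $s$ general lines defined over $\QQ$ to a curve from the proof of Theorem~\ref{thm:main}. Removing one transversal line replaces the group by a central extension~\cite{Oka}. A central extension of a cyclic group is abelian, so the new group is $\ZZ$. Each further line contributes a direct factor $\ZZ$, by the product theorem of Oka and Sakamoto~\cite{OS} for affine curves that meet transversally and have no common point at infinity. The last assertion follows from Theorem~\ref{thm:torelli} and Proposition~\ref{prop:field}.
\end{proof}

The Zariski tuples of~\cite{ACM} grow linearly with the degree. If the curves need not be conjugate, our construction gives exponential growth. This is a topological counterpart, for different curves, of the main theorem of~\cite{DegK}.

\begin{thm}
There is $c>1$ such that, for every sufficiently large even $d$, there are at least $c^{\,d}$ irreducible curves of degree $d$ with the same singularities whose complements have fundamental group $\ZZ/d\ZZ$, are homotopy equivalent, and are pairwise non-homeomorphic.
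\end{thm}

\begin{proof}
Let $n$ be the largest odd integer with $84(n+5)+8<d$. By Tutte's enumeration~\cite{Tutte}, the number of simplicial triangulations of the sphere with $n$ vertices grows exponentially. Given one of them, glue an octahedron onto each of two triangles. Then glue a tetrahedron onto the face of one octahedron spanned by its three new vertices. The resulting triangulation $\Delta$ has $n+7$ vertices. It has two adjacent vertices of valence $4$, a vertex of valence $3$ and a vertex of valence $5$. Choose $v_0$ of valence $m\in\{3,5\}$ with $m\equiv d-3\bmod4$. By~\ref{S}, $(\Delta^*,v_0)$ is admissible, with $k=7(n+5)$. Since $(d-m-3)/4>3k$, it has an associated curve of degree $d$.

The triangulation $\Delta$ is recovered from $\Delta^*$: its vertices are those of even valence, and its triangles correspond to the triangles of $\Delta^*$ with three odd vertices. The initial triangulation is obtained from $\Delta$ by deleting seven vertices, which leaves polynomially many possibilities. So we have exponentially many non-isomorphic $\Delta^*$. Their lists of valences are partitions of $6k$, and there are only $e^{O(\sqrt n)}$ of those. Hence exponentially many $\Delta^*$ have the same valences. By Proposition~\ref{prop:curve}\ref{curve:sing}, their curves have the same singularities. Now apply Proposition~\ref{prop:pi1}, Corollary~\ref{cor:homotopy} and Theorem~\ref{thm:torelli}.
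\end{proof}

Our invariant needs a double cover whose anti-invariant intersection form is semidefinite. We do not settle \cite[Question~4.1]{ACM}, which concerns one particular family of tricuspidal curves. Nor does the method apply to irreducible curves of odd degree, whose complements have no connected double cover.

\begin{question}
Does Theorem~\ref{thm:main} hold for all sufficiently large odd $d$? In particular, does it hold when $d$ is a large prime?
\end{question}

\end{document}
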